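\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,physics}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Universality of Three Coherent States in Discrete-Modulated\\ Continuous-Variable Quantum Key Distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Continuous-variable quantum key distribution (CV QKD) with a few coherent states needs only a simple transmitter, but existing proofs certify less tolerance to loss and noise for it than for large constellations. In this work, we show that this gap is not inherent. With a classical block code, three or four weak phase-shift-keyed states can emulate any finite constellation: the emitted blocks are exactly the images of the target states under a fixed quantum channel. The security of the target protocol, including finite-size security against coherent attacks, therefore carries over unchanged. The cost is an arbitrarily small amount of extra loss and noise, and a number of pulses per symbol that does not depend on the channel. We also derive a closed-form sufficient condition on the excess noise for phase-shift keying, which needs no photon-number cutoff. Together, these results show that three coherent states give an asymptotic key rate against collective attacks that is linear in the transmittance, at every distance and for every excess noise below two shot-noise units. The noise threshold, the scaling, and the number of states are all optimal. The prefactors that we obtain are far too small for practical use.
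\end{abstract}

\maketitle

\section{Introduction}

Quantum key distribution (QKD) lets two parties, Alice and Bob, grow a secret key over a channel controlled by an eavesdropper, Eve. Continuous-variable (CV) protocols do so with the coherent receivers of classical optical communication. The simplest transmitters for these protocols switch among a few coherent states, as in quadrature phase-shift keying (QPSK). It is then natural to ask how much is lost by using so small an alphabet.

Lin, Upadhyaya, and L\"utkenhaus \cite{Lin} and, independently, Ghorai \textit{et al.} \cite{Ghorai} computed asymptotic QPSK key rates against collective attacks under a photon-number cutoff assumption. Reference~\cite{Lin} reports rates for excess noise up to $\xi=0.04$ and a range of about 200~km at $\xi=0.02$. The cutoff was later removed \cite{Upadhyaya}, and Kamin \textit{et al.} \cite{Kamin} recently gave a composable proof against coherent attacks that recovers the known asymptotic rates (see also Ref.~\cite{Navarro}). The established way to approach the greater tolerance of Gaussian modulation is to enlarge the alphabet \cite{Kaur,Denys}, for instance to quadrature amplitude modulation (QAM) with 64 or more states.

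The ultimate limit lies much further away, at $\xi=2$, where the channel becomes entanglement breaking. Mele, Lami, and Giovannetti \cite{Mele} proved that the secret key capacity is positive whenever $\xi<2$, using entangled inputs and entanglement distillation. H\"aseler and L\"utkenhaus \cite{Haseler10} found numerically that three weak coherent states verify effective entanglement up to the same limit. Effective entanglement, however, is only known to be a necessary condition for a key \cite{Curty}.

In this work, we show that three states are also enough for the key. Our main result, Theorem~\ref{thm:map}, is a reduction: a protocol with any finite constellation can be run with three or four coherent states and retains its security against all attacks. In particular, QPSK inherits the range and noise tolerance of every QAM protocol. Our second result, Theorem~\ref{thm:psk}, is an analytical key rate bound for phase-shift keying with two-way postprocessing. Applied to the unmodified data of the heterodyne protocol of Ref.~\cite{Lin}, it gives a key at every distance for $\xi\le0.57$. Combining the two results raises this value to the optimum $\xi<2$ (Theorem~\ref{thm:main}).

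We build on several known ideas. Reductions through a source map are standard in QKD \cite{Tupkary}, and we construct ours from the Gram matrix criterion of Ref.~\cite{CJW}. Its approximate precursor is in the spirit of quantum local asymptotic normality \cite{Guta}. Oversampling has been proposed as a way to lower the converter resolution in Gaussian-modulated systems \cite{Fan}. Our announcement step resembles the repetition schemes used in reconciliation \cite{Leverrier}. The last stage is Maurer's advantage distillation \cite{Maurer}, which was applied to Gaussian states in Ref.~\cite{Navascues} and which we analyze with the fidelity criterion of Refs.~\cite{Bae,Tan}.

Section~\ref{sec:protocols} describes the two protocols, and Sec.~\ref{sec:security} presents their security analysis. In Sec.~\ref{sec:rates}, we derive the consequences for Gaussian channels and show that they are optimal. Section~\ref{sec:outlook} discusses limitations. The Appendixes contain the technical proofs.

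\section{Description of protocols}\label{sec:protocols}

The $M$-state phase-shift keying ($M$-PSK) alphabet consists of the coherent states $\ket{\alpha_x}$, where $\alpha_x=\alpha e^{i\theta_x}$, $\theta_x=2\pi x/M$, $x\in\mathbb{Z}_M$, and $\alpha>0$. Heterodyne detection is the measurement $\{\dyad{y}/\pi:y\in\mathbb{C}\}$. We treat detectors as ideal, so their loss and noise are attributed to Eve.

\subsection{Protocol 1 (emulation of a constellation)}

A \textit{target protocol} is any protocol in which Alice sends one of $J$ distinct coherent states $\ket{\gamma_1},\dots,\ket{\gamma_J}$ per round, Bob performs heterodyne or homodyne detection, and all other steps are classical. Put $\Gamma=\max_j\abs{\gamma_j}$. Fix $M\ge3$, an attenuation $\tau\in(0,1)$, and a block length $L$ with $\alpha\sqrt{L}\ge2\Gamma$. Define
\begin{equation}\label{eq:encoder}
m_j=\sqrt{\tau/L}\,\gamma_j,\qquad
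p_j(x)=\frac1M\left[1+\frac{2\Re(m_j^*\alpha_x)}{\alpha^2}\right].
\end{equation}
Since $\abs{m_j}\le\alpha/2$ and $\sum_x\alpha_x=\sum_x\alpha_x^2=0$, each $p_j$ is a probability distribution with $\sum_xp_j(x)\alpha_x=m_j$.

\begin{enumerate}
\item[(1).] \textit{State preparation}.---When the target protocol calls for $\ket{\gamma_j}$, Alice draws a string $x_1,\dots,x_L$. In version (a), the letters are independent with distribution $p_j$. In version (b), which requires all $Lp_j(x)$ to be integers, the string is uniform among those containing each letter $x$ exactly $Lp_j(x)$ times. She sends $\ket{\alpha_{x_1}}\cdots\ket{\alpha_{x_L}}$ and erases the string. We write $\omega_j$ for the emitted mixed state.
\item[(2).] \textit{Measurement}.---Bob applies the measurement chosen for this round of the target protocol to each of the $L$ pulses. He keeps only $y=L^{-1/2}\sum_l y_l$.
\item[(3).] \textit{Postprocessing}.---They continue the target protocol with the data $(j,y)$.
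\end{enumerate}

\subsection{Protocol 2 (phase-shift keying with two-way postprocessing)}

This protocol has integer parameters $k,n$ and positive parameters $t<1$, $\Lambda$, $c_A$, and $c_B$, which we choose in Sec.~\ref{sec:rate2}.

\begin{enumerate}
\item[(1).] \textit{State preparation and measurement}.---In each round, Alice sends a uniformly random $M$-PSK state, and Bob obtains a heterodyne outcome $y$.
\item[(2).] \textit{Parameter estimation}.---On a vanishing fraction of the rounds, they verify that
\begin{equation}\label{eq:constraints}
\E[e^{-i\theta_x}y]=\sqrt{\eta}\,\alpha,\qquad
\E\abs{y}^2-1\le\eta\nu,\qquad \nu:=\alpha^2+\xi/2,
\end{equation}
for a transmittance $\eta\in(0,1]$ and an excess noise $\xi\ge0$.
\item[(3).] \textit{Announcement}.---They divide the other rounds into pools of $K=\lceil1/\eta\rceil$ rounds. For each pool, Bob privately draws a uniform phase $\phi$ and independent circular Gaussian numbers $w_l$ with $\E\abs{w_l}^2=1$. He announces $v_1,\dots,v_K$, and Alice computes $T$, where
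\begin{equation}
v_l=e^{-i\phi}\big(\sqrt{t}\,y_l+\sqrt{1-t}\,w_l\big),\qquad
T=\frac1{\sqrt K}\sum_{l=1}^K e^{-i\theta_{x_l}}v_l .
\end{equation}
\item[(4).] \textit{Key map}.---For each group of $k$ pools, Alice and Bob compute, respectively,
\begin{equation}
f_0=\Re(T_1\cdots T_k),\qquad g_0=\cos(\phi_1+\dots+\phi_k).
\end{equation}
Let $f_1$ be $f_0$ clipped to $[-\Lambda,\Lambda]$. Alice draws a bit $s_A=\pm1$ with mean $f=c_Af_1$, and Bob draws $s_B=\pm1$ with mean $g=c_Bg_0$. Both multiply their bit by the same public random sign.
\item[(5).] \textit{Advantage distillation}.---For each set of $n$ bit pairs, Bob draws a uniform bit $Z=\pm1$ and announces the $n$ products $Zs_B$. Alice multiplies these by her own bits. If all $n$ results agree, she accepts and calls the common value $Z'$. Otherwise, the set is discarded.
\item[(6).] \textit{Error correction and privacy amplification}.---They distill a key from the accepted bits $Z$ by reverse reconciliation.
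\end{enumerate}

\section{Security proof approach}\label{sec:security}

We first reduce protocol 1 to its target and then bound the key rate of protocol 2. We write $F(\rho,\sigma)=\norm{\sqrt\rho\sqrt\sigma}_1$ for the fidelity and $d_B=\sqrt{2-2F}$ for the Bures distance.

\subsection{Source map for protocol 1}

The string chosen by Alice reveals $j$, so one might expect the $L-1$ modes that Bob ignores to leak $j$ to Eve. For weak pulses, this leakage is small. The condition $\alpha^4L\ll1$ suppresses pulses with two or more photons, and the condition $\alpha^2L\gg\Gamma^4$ hides the energy of the signal in the photon-number fluctuations of the block.

Small leakage does not by itself give a reduction. It accumulates over many rounds, and at high loss it may exceed the key rate. We remove it altogether by spending the attenuation $\tau$.

\begin{theorem}\label{thm:map}
Let $\mu$ be the smallest eigenvalue of the Gram matrix of the states $\ket{\sqrt{1-\tau}\,\gamma_j}$. Suppose that
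\begin{equation}\label{eq:delta}
\delta:=\frac{\Gamma^2}{\alpha\sqrt L}+\frac52\alpha^2\sqrt L+2\alpha(ML)^{1/4}
\le\frac{\mu\, e^{-2\Gamma^2}}{4J}.
\end{equation}
Then, for either version of protocol 1, there is a quantum channel $\mathcal S$ with $\mathcal S(\dyad{\gamma_j})=\omega_j$ for all $j$. Consequently, if the target protocol is $\epsilon$-secure against coherent attacks, then so is protocol 1. Moreover, every collective attack on protocol 1 is equivalent to a collective attack on the target protocol.
\end{theorem}

Distinct coherent states are linearly independent, so $\mu>0$. If $\alpha$ is proportional to $L^{-1/3}$, then $\delta\to0$ and $\alpha\sqrt L\to\infty$ as $L\to\infty$. The hypotheses can therefore always be met, with $\alpha$ as small as we wish. They involve neither the channel nor the number of rounds.

\begin{proof}
Appendix~\ref{app:map} constructs $\mathcal S$. For the remaining claims, take a beam-splitter network given by a real orthogonal matrix with first row $L^{-1/2}(1,\dots,1)$. It transforms both coherent amplitudes and quadratures by this matrix. Step (2) of protocol 1 is thus equivalent to measuring the first output mode and discarding the others.

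Given an attack on protocol 1, Eve attacks the target protocol as follows. She applies $\mathcal S$ to each signal, runs the given attack, passes each outgoing block through the network, and forwards the first mode to Bob. The joint state of the keys, the transcript, and her original memory is the same in both cases. The added operations act identically and independently on each round, so collective attacks remain collective.
\end{proof}

\subsection{Eve's knowledge in protocol 2}

As in Ref.~\cite{Lin}, we use the source-replacement scheme, in which Alice prepares $M^{-1/2}\sum_x\ket{x}_A\ket{\alpha_x}$. Her reduced state is $\rho_A=\sum_{r\in\mathbb Z_M}\lambda_r\dyad{\tilde r}$, where
\begin{equation}\label{eq:lambda}
\ket{\tilde r}=\frac1{\sqrt M}\sum_xe^{ir\theta_x}\ket{x},\qquad
\lambda_r=e^{-\alpha^2}\sum_{N\equiv r\ (\mathrm{mod}\ M)}\frac{\alpha^{2N}}{N!}.
\end{equation}
The feasible set consists of all states $\rho_{AB}$ that have this marginal and satisfy Eq.~\eqref{eq:constraints}. Bob's mode is not truncated, and Eve holds the system $E$ of a purification $\ket{\psi}_{ABE}$. The asymptotic key rate $R^\infty$ is the Devetak--Winter rate \cite{DW} per pulse in the worst case over this set. Our bound depends on $\rho_A$ through the Chernoff coefficient
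\begin{equation}
Q(M,\alpha)=\min_{0\le s\le1}\sum_{r\in\mathbb Z_M}\lambda_r^{1-s}\lambda_{r+1}^{s}.
\end{equation}

For one group of $k$ pools, Eve holds the systems $E$ and the announcements $v$. For a real function $h$ of the data, define
\begin{equation}
\ell(h)=\sup_W\norm{\E[h\,|\,W]}_2 ,
\end{equation}
where $\norm{h}_2^2=\E\abs{h}^2$ and $W$ is the outcome of a finite projective measurement $\{\Pi_i(v)\}$ on her systems. Thus $\ell(h)$ measures how well she can estimate $h$. It is a seminorm, and $\ell(h)\le\norm{h}_2$.

We need two lemmas, which are proved in Appendixes~\ref{app:eve} and \ref{app:ad}. Put
\begin{equation}
\beta=(tK\eta\nu)^{k/2},\qquad
\varepsilon=\big[1+\sqrt{t(1+2\nu)}+t\big]^k-1 .
\end{equation}

\begin{lemma}\label{lem:eve}
For every feasible state and every square-integrable real function $h$ of Alice's labels and the announcements,
\begin{align}
\ell(g_0)&\le\beta, & \abs{\E[hg_0]}&\le\beta\norm{h}_2,\label{eq:bob}\\
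\ell(f_0)&\le\sqrt2\,Q^{k/2}+M^k\varepsilon, & \norm{f_0-f_1}_2&\le\varepsilon+2^{k/2}/\Lambda.\label{eq:alice}
\end{align}
\end{lemma}

\begin{lemma}\label{lem:ad}
Suppose that $\abs{f},\abs{g}\le\frac12$, that $\E[fg]\ge\kappa_0>0$, and that $\ell(f+g)^2\le\kappa_0/2$. Then there are $n$ and $c>0$, depending only on $\kappa_0$, such that steps (5) and (6) yield at least $c$ secret bits per bit pair.
\end{lemma}

\subsection{Key rate for protocol 2}\label{sec:rate2}

\begin{theorem}\label{thm:psk}
Suppose that
\begin{equation}\label{eq:threshold}
\xi<\xi^*(M,\alpha):=2\alpha^2\left[\frac1{Q(M,\alpha)}-1\right].
\end{equation}
Then there is $C=C(M,\alpha,\xi)>0$ such that, for every $\eta\in(0,1]$, protocol 2 with suitable parameters has $R^\infty\ge C\eta$.
\end{theorem}

Condition~\eqref{eq:threshold} says that the squared correlation $\eta\alpha^2$ exceeds $Q$ times Bob's photon number $\eta\nu$. It has the form of the Hillery--Zubairy entanglement criterion \cite{HZ}. The product over $k$ pools amplifies any margin in this inequality until Lemma~\ref{lem:ad} applies.

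\begin{proof}
The pools are independent, with $\E[Te^{i\phi}]=\sqrt{tK\eta}\,\alpha$ and $\E[Te^{-i\phi}]=0$. Hence
\begin{equation}
\E[f_0g_0]=\tfrac12\varrho\beta,\qquad \varrho:=(\alpha^2/\nu)^{k/2}.
\end{equation}
Equation~\eqref{eq:threshold} is equivalent to $Q<\alpha^2/\nu$. We can thus choose first $k$, then $t$, and then $\Lambda$ so that each of $\sqrt2Q^{k/2}$, $M^k\varepsilon$, and $2^{k/2}/\Lambda$ is at most $\varrho/128$. None of these choices depends on $\eta$. Lemma~\ref{lem:eve} gives $\norm{f_0-f_1}_2\le\varrho/64$ and $\ell(f_0)\le\varrho/64$. Taking $h=f_0-f_1$ in Eq.~\eqref{eq:bob}, we obtain
\begin{equation}
\ell(f_1)\le\frac{\varrho}{32},\qquad
\E[f_1g_0]\ge\frac{\varrho\beta}{2}-\frac{\varrho\beta}{64}\ge\frac{\varrho\beta}{4}.
\end{equation}
Now set
\begin{equation}
\zeta=\min\left\{\frac{(t\nu)^{k/2}}2,\frac{\varrho}{64\Lambda}\right\},\qquad
c_A=\frac{32\zeta}{\varrho},\qquad c_B=\frac\zeta\beta .
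\end{equation}
Since $K\eta\ge1$, we have $\abs f,\abs g\le\frac12$. Moreover, $\ell(f+g)\le2\zeta$ and $\E[fg]\ge8\zeta^2$. Lemma~\ref{lem:ad} applies with $\kappa_0=8\zeta^2$, which is independent of $\eta$ and of the attack. Each bit pair uses $kK\le2k/\eta$ pulses, so $R^\infty\ge c\eta/(2k)$.
\end{proof}

\section{Channel model and key rates}\label{sec:rates}

We model the channel in the absence of Eve as in Ref.~\cite{Lin}. The channel $\mathcal N_{\eta,\xi}$ maps $\ket\gamma$ to a thermal state with $\eta\xi/2$ photons, displaced by $\sqrt\eta\,\gamma$. In terms of Bob's annihilation operator $\hat b$, the moments for the input $\ket{\alpha_x}$ are
\begin{equation}\label{eq:moments}
\langle\hat b\rangle_x=\sqrt\eta\,\alpha_x,\qquad
\langle\hat b^\dagger\hat b\rangle_x=\eta(\alpha^2+\xi/2).
\end{equation}
They imply Eq.~\eqref{eq:constraints}. The model fixes only the expected data and places no other restriction on Eve.

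\subsection{QAM protocols on a QPSK transmitter}

\begin{corollary}\label{cor:qam}
Let the target constellation lie on a square grid $d(\mathbb Z+i\mathbb Z)$, and let $\tau\in(0,1)$. There are $\alpha$ and $L$, depending only on the constellation and $\tau$, for which protocol 1(b) with QPSK has the security parameter of the target protocol. Over every channel $\mathcal N_{\eta,\xi}$, its key length and abort probability are exactly those of the target protocol over $\mathcal N_{\tau\eta,\xi/\tau}$.
\end{corollary}

\begin{proof}
Take $L=4q^6$ and $\alpha=\sqrt\tau\,d/q^2$ with $q$ a large integer. Then Theorem~\ref{thm:map} applies, and $Lp_j(x)=q^6+q^5\Re(\gamma_j^*i^x)/d$ is an integer. Every allowed string has $L^{-1/2}\sum_l\alpha_{x_l}=\sqrt\tau\gamma_j$. Bob's value $y$ is therefore Gaussian, with the mean belonging to the amplitude $\sqrt{\tau\eta}\,\gamma_j$ and the variance of a single pulse. This is its distribution in the target protocol over $\mathcal N_{\tau\eta,\xi/\tau}$.
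\end{proof}

Since $\tau$ can be arbitrarily close to 1, QPSK comes arbitrarily close to the range and noise tolerance of any QAM protocol, with the rate per pulse divided by $L$. This covers the composable key lengths of Ref.~\cite{Kamin} and the near-Gaussian asymptotic rates of Ref.~\cite{Denys}.

\subsection{QPSK without coding at the transmitter}

The bound $\xi^*$ can be evaluated by hand. For $M=4$, $\alpha^2=0.2$, and $s=2/3$, the four terms $e^{\alpha^2}\lambda_r^{1-s}\lambda_{r+1}^s$ are below $0.3421$, $0.0431$, $0.0033$, and $0.1101$. Their sum is below $\frac12$, so
\begin{equation}
\xi^*(4,\sqrt{0.2})>0.4\,(2e^{0.2}-1)>0.57 .
\end{equation}
At the amplitude $\alpha=0.7$ favored in Ref.~\cite{Lin}, the choice $s=\frac12$ gives terms below $0.7011$, $0.2427$, $0.0486$, and $0.1403$, and hence $\xi^*>0.43$. Below these values, Theorem~\ref{thm:psk} gives a key at every distance.

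By contrast, the usual quadrant key map without postselection has a finite range for any fixed $\alpha$ and $\xi>0$, whatever proof technique is used. To see this, let Eve mix the signal with one arm of a two-mode squeezed vacuum with mean photon number $N=\eta\xi/[2(1-\eta)]$ per arm. Given $(x,y)$, the other arm has mean amplitude
\begin{equation}
\frac{\sqrt{(1-\eta)N(N+1)}}{1+\eta\xi/2}\,(y-\sqrt\eta\,\alpha_x)^* .
\end{equation}
Given only the quadrant of $y$, it has mean photon number $N$ by symmetry, and a mean amplitude $a$ with $\abs a^2=[1+o(1)]\eta\xi/\pi$ as $\eta\to0$. The thermal entropy $S_{\rm th}$ is concave and is the largest entropy at a given energy. Eve's Holevo information is therefore at least
\begin{equation}
S_{\rm th}(N)-S_{\rm th}(N-\abs a^2)\ge\abs a^2\log_2(1+1/N).
\end{equation}
This is of order $\eta\log(1/\eta)$, whereas Alice's information is at most $\log_2(1+\eta\alpha^2)$.

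\subsection{Three states up to the entanglement-breaking limit}

Large PSK alphabets bring $\xi^*$ close to 2, and Theorem~\ref{thm:map} lets three states emulate them.

\begin{theorem}\label{thm:main}
Fix $M\ge3$ and $0\le\xi<2$. There are $\alpha>0$ and $C>0$ such that, for every $\eta\in(0,1]$, a protocol using only the $M$-PSK states of amplitude $\alpha$, heterodyne detection, and classical processing has $R^\infty\ge C\eta$ against all collective attacks consistent with Eq.~\eqref{eq:moments}.
\end{theorem}

\begin{proof}
Choose $\gamma,\tau\in(0,1)$ with $\xi/\tau<2(1-\gamma^2)$. For $J$-PSK with amplitude $\gamma$ and $0<s<1$, H\"older's inequality on the terms $r\le J-2$ gives
\begin{equation}
Q(J,\gamma)\le(1-\lambda_0)^s+\lambda_{J-1}^{1-s}\le\gamma^{2s}+\lambda_{J-1}^{1-s}.
\end{equation}
Since $\lambda_{J-1}\to0$ as $J\to\infty$ and $s<1$ is arbitrary, $\limsup_JQ(J,\gamma)\le\gamma^2$. We can therefore fix $J$ with $\xi^*(J,\gamma)>\xi/\tau$.

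Take protocol 2 with this alphabet as the target of protocol 1(a). Choose $\alpha$ and $L$ to satisfy Theorem~\ref{thm:map}, with $\alpha$ so small that
\begin{equation}
\xi':=(\xi+2\alpha^2)/\tau<\xi^*(J,\gamma).
\end{equation}
Given $j$, the $L$ outcomes in a block are independent, with mean $\sqrt\eta\,m_j$ and variance at most $1+\eta(\alpha^2+\xi/2)$. Thus
\begin{equation}
\E[y\,|\,j]=\sqrt{\tau\eta}\,\gamma_j,\qquad
\E\abs y^2-1\le\tau\eta(\gamma^2+\xi'/2).
\end{equation}
By Theorem~\ref{thm:map}, the attack is equivalent to a collective attack on the target, and this attack is feasible with parameters $(\tau\eta,\xi')$. Theorem~\ref{thm:psk} gives $R^\infty\ge C(J,\gamma,\xi')\,\tau\eta/L$.
\end{proof}

\subsection{Optimality}

Theorem~\ref{thm:main} is optimal in three respects. Two of them follow from the fact that no key can be distilled from data that a measure-and-prepare channel reproduces \cite{Curty}.

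\begin{enumerate}
\item[i)] \textit{Noise}.---Heterodyne detection followed by preparation of $\ket{\sqrt\eta\,y}$ realizes $\mathcal N_{\eta,2}$, and random displacements give any larger $\xi$. Hence no key is possible for $\xi\ge2$.
\item[ii)] \textit{Scaling}.---The channel $\mathcal N_{\eta,\xi}$ is pure loss followed by added noise. Its key rate is at most $-\log_2(1-\eta)$ \cite{PLOB}, which is of order $\eta$ at high loss.
\item[iii)] \textit{Number of states}.---Two coherent states, or any collinear set of them, give no key for $\xi\ge(\sqrt5-1)/2$, whatever classical coding is used.
\end{enumerate}

For the last claim, we use an intercept-resend attack with squeezed states, following the idea of Ref.~\cite{Haseler08}. After a fixed displacement and rotation, all amplitudes are real. In units where the vacuum variance is 1, Eve measures $q$ on each pulse. She resends a Gaussian state with mean $(\sqrt\eta\,q,0)$ and variances $(1+\eta\xi-\eta,\,1+\eta\xi)$. This reproduces the output of $\mathcal N_{\eta,\xi}$ for every real amplitude, and hence for every mixture of strings of such states. The resent state is physical if the product of its variances is at least 1, that is, if $2\xi-1\ge\eta\xi(1-\xi)$. This holds for all $\eta\le1$ once $\xi^2+\xi\ge1$.

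\section{Summary and Outlook}\label{sec:outlook}

We have shown that three weak coherent states can replace any finite constellation in CV QKD, through an exact reduction that holds for all attacks. With a suitable target protocol, they give a key over every channel $\mathcal N_{\eta,\xi}$ that is not entanglement breaking, at a rate linear in the transmittance. At a fixed excess noise and high loss, a larger alphabet can thus improve the asymptotic rate by at most a constant factor.

The results have two main limitations. First, the constants are poor. Equation~\eqref{eq:delta} demands very long blocks because $\mu$ is tiny for dense constellations, and Lemma~\ref{lem:ad} loses a factor exponential in $n$. Wherever the standard protocol has a useful rate, it remains far better. We do not know how much of this overhead is necessary. Second, Theorems~\ref{thm:psk} and \ref{thm:main} are asymptotic and assume collective attacks, as does Ref.~\cite{Lin}. A proof for protocol 2 against coherent attacks would extend to three states immediately by Theorem~\ref{thm:map}.

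\appendix

\section{CONSTRUCTION OF THE SOURCE MAP}\label{app:map}

We first build a channel whose outputs are close to the states $\omega_j$ and then correct it.

\subsection{A single pulse}

Write $m=m_j$, and define
\begin{equation}
\sigma=\sum_xp_j(x)\dyad{\alpha_x},\qquad
\sigma^0=\frac1M\sum_x\dyad{\alpha_x+m}.
\end{equation}
We claim that
\begin{equation}\label{eq:single}
d_B(\sigma,\sigma^0)\le\abs m^2/\alpha+\tfrac52\alpha^2 .
\end{equation}
Displace both states by $-m$. The first becomes a mixture of the states $\ket{u_x}$ with $u_x=\alpha_x-m$. Under $p_j$, we have $\E u=0$, $\E\abs u^2=\alpha^2-\abs m^2=:V$, and $\abs{u_x}\le3\alpha/2$. With $\ket0$ and $\ket1$ the first two Fock states, the bound $e^{-z}\ge1-z$ gives
\begin{equation}
\big\|\ket u-\ket0-u\ket1\big\|^2=2+\abs u^2-2e^{-\abs u^2/2}(1+\abs u^2)\le\abs u^4 .
\end{equation}
The purification $\sum_x\sqrt{p_j(x)}\ket x\ket{u_x}$ is therefore within $(\E\abs u^4)^{1/2}\le\frac32\alpha^2$ of $\ket{e_0}\ket0+\sqrt V\ket{e_1}\ket1$, where
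\begin{equation}
\ket{e_0}=\sum_x\sqrt{p_j(x)}\ket x,\qquad
\ket{e_1}=V^{-1/2}\sum_x\sqrt{p_j(x)}\,u_x\ket x .
\end{equation}
These two vectors are orthonormal because $\E u=0$.

The second displaced state is the uniform mixture of the $\ket{\alpha_x}$. By the same argument, it has a purification within $\alpha^2$ of $\ket{e_0'}\ket0+\alpha\ket{e_1'}\ket1$, with $e_0',e_1'$ orthonormal. A unitary on the purifying system maps $(e_0',e_1')$ to $(e_0,e_1)$. The Bures distance is at most the distance between any two purifications, and $\alpha-\sqrt V\le\abs m^2/\alpha$. This proves Eq.~\eqref{eq:single}.

\subsection{A block of pulses}

Let $\mathcal S_0$ split its input equally over $L$ modes and displace each mode by an independent, uniformly random $\alpha_x$. This channel does not depend on $j$, and it maps $\ket{\sqrt\tau\gamma_j}$ to $\omega_j^0=(\sigma^0)^{\otimes L}$. Since $1-F^L\le L(1-F)$, Eq.~\eqref{eq:single} gives
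\begin{equation}
d_B(\sigma^{\otimes L},\omega_j^0)\le\frac{\Gamma^2}{\alpha\sqrt L}+\frac52\alpha^2\sqrt L .
\end{equation}
In version (a), $\omega_j=\sigma^{\otimes L}$.

For version (b), draw a string as in version (a), with letter counts $N_x$. For each letter that occurs too often, select its surplus positions uniformly at random. Fill the selected positions with the missing letters in uniformly random order. The result has the required composition and a permutation-invariant distribution, so it is distributed as in version (b). The number $D$ of changed positions satisfies
\begin{equation}
\E D=\frac12\sum_x\E\abs{N_x-Lp_j(x)}\le\frac12\sum_x\sqrt{Lp_j(x)}\le\frac12\sqrt{ML}.
\end{equation}
Two PSK states have overlap at least $e^{-2\alpha^2}$ in modulus. By joint concavity of the fidelity,
\begin{equation}
F(\omega_j,\sigma^{\otimes L})\ge\E e^{-2\alpha^2D}\ge1-\alpha^2\sqrt{ML}.
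\end{equation}
The triangle inequality now gives $d_B(\omega_j,\omega_j^0)\le\delta$ in both versions.

\subsection{Removing the approximation error}

Let $\ket{\Omega_j^0}$ be the image of $\ket{\sqrt\tau\gamma_j}$ under a Stinespring isometry of $\mathcal S_0$ with an infinite-dimensional environment. By Uhlmann's theorem, $\omega_j$ has a purification $\ket{\Omega_j}$ in the same space with $\norm{\Omega_j-\Omega_j^0}\le\delta$. The Gram matrices $G$ and $G^0$ of the two families obey
\begin{equation}
\abs{G_{jl}-G^0_{jl}}\le2\delta,\qquad
\abs{G_{jl}^0}=e^{-\tau\abs{\gamma_j-\gamma_l}^2/2}\ge e^{-2\Gamma^2}.
\end{equation}
Since $\mu\le1$, Eq.~\eqref{eq:delta} implies $\abs{G_{jl}}\ge e^{-2\Gamma^2}/2$. Define the Hermitian matrices
\begin{equation}
H_{jl}=\frac{\braket{\gamma_j}{\gamma_l}}{G_{jl}},\qquad
H^0_{jl}=\frac{\braket{\gamma_j}{\gamma_l}}{G^0_{jl}}
=\braket{\sqrt{1-\tau}\,\gamma_j}{\sqrt{1-\tau}\,\gamma_l}.
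\end{equation}
Their entries satisfy
\begin{equation}
\abs{H_{jl}-H^0_{jl}}=\abs{H^0_{jl}}\frac{\abs{G_{jl}-G^0_{jl}}}{\abs{G_{jl}}}\le4\delta e^{2\Gamma^2}\le\frac\mu J .
\end{equation}
Thus $\norm{H-H^0}\le\mu$, and $H$ is positive semidefinite. It has unit diagonal, so it is the Gram matrix of unit vectors $\ket{h_j}$.

The assignment $\ket{\gamma_j}\mapsto\ket{\Omega_j}\ket{h_j}$ preserves all inner products and defines an isometry on the span of the $\ket{\gamma_j}$. We obtain $\mathcal S$ by applying this isometry and tracing out everything except the $L$ optical modes. On the orthogonal complement of the span, we let $\mathcal S$ output the vacuum. \hfill$\square$

\section{BOUNDS ON EVE'S ESTIMATES}\label{app:eve}

Here we prove Lemma~\ref{lem:eve}.

\subsection{A pure-state description}

Represent each of Bob's modes by its heterodyne wave function in $L^2(\mathbb C)$, through the isometry
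\begin{equation}\label{eq:wave}
\ket N\mapsto\frac{e^{-\abs y^2/2}(y^*)^N}{\sqrt{\pi N!}}.
\end{equation}
For each $w_l$, adjoin the wave function of the vacuum. For each $\phi$, adjoin the normalized constant function on the circle. The $k$ pools are then described by a unit vector $\Psi$, which is a product over pools. All classical variables act on it by multiplication.

We use the coordinates $(v_l,v_l',\phi)$, where $v_l'=\sqrt{1-t}\,y_l-\sqrt t\,w_l$. This change of variables preserves the measure. Call an operator \textit{private} if, for each value of $v$, it is a bounded operator on the registers $A$, $v'$, and $\phi$ alone. Private operators commute with Eve's projectors $\Pi_i$.

Suppose that $h=(O+O^\dagger)/2$, where $O$ is private and both $O\Psi$ and $O^\dagger\Psi$ have finite norm. Then $\E[h\,1_{W=i}]=\Re\langle\Pi_i\Psi,\Pi_iO\Psi\rangle$. The Cauchy--Schwarz inequality gives $\Pr(W=i)\,\E[h|W=i]^2\le\norm{\Pi_iO\Psi}^2$. Summing over $i$, we find
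\begin{equation}\label{eq:private}
\ell(h)\le\norm{O\Psi}.
\end{equation}

\subsection{Bob's variable}

The rotation from $(y_l,w_l)$ to $(e^{i\phi}v_l,v_l')$ represents a beam splitter of transmittance $t$ with vacuum in its second port. By Eq.~\eqref{eq:wave}, the wave function of a pool contains only the Fourier modes $e^{-iN\phi}$ with $N\ge0$, where $N$ is the total photon number in the $K$ transmitted modes. Equation~\eqref{eq:constraints} gives $\Pr(N\ge1)\le\E N\le tK\eta\nu$.

Let $P$ project onto the Fourier modes with $N\ge0$ in all $k$ pools. The operator $S=e^{i(\phi_1+\dots+\phi_k)}$ lowers each $N$ by one. The private operator
\begin{equation}
O=PS+S^\dagger(1-P)
\end{equation}
satisfies $(O+O^\dagger)/2=g_0$. Since $P\Psi=\Psi$,
\begin{equation}
\norm{O\Psi}^2=\norm{PS\Psi}^2=\Pr(N\ge1)^k\le\beta^2 .
\end{equation}
Equation~\eqref{eq:private} gives $\ell(g_0)\le\beta$. Because $O$ acts only on the phases, it commutes with every real function $h(x,v)$. Hence $\abs{\E[hg_0]}=\abs{\Re\langle h\Psi,O\Psi\rangle}\le\beta\norm h_2$. This proves Eq.~\eqref{eq:bob}.

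\subsection{Alice's variable}

By Eq.~\eqref{eq:lambda}, multiplication by $e^{-i\theta_x}$ is the operator $U=\sum_rU_r$ with $U_r=|\tilde r\rangle\langle\widetilde{r+1}|$. The vectors $U_r\psi$ are orthogonal with squared norms $\lambda_{r+1}$. The vectors $U_r^\dagger\psi$ are orthogonal with squared norms $\lambda_r$.

For one pool, with state $\Psi_1$, we have $T=\sum_rA_r$. We compare $A_r$ with an operator that involves only Bob's added noise:
\begin{equation}
A_r=\frac1{\sqrt K}\sum_lv_lU_r^{(l)},\qquad
A_r^0=\frac{e^{-i\phi}}{\sqrt K}\sum_lw_lU_r^{(l)}.
\end{equation}
The $w_l$ are independent of each other and of the rest, with mean zero and unit variance. The vectors $A_r^0\Psi_1$ are therefore orthogonal with squared norms $\lambda_{r+1}$, and the vectors $A_r^{0\dagger}\Psi_1$ are orthogonal with squared norms $\lambda_r$.

For any operator $X$ on $A$ with $\norm X\le1$, we have $\abs{\langle yX\rangle}^2=|\langle X\otimes\hat b\rangle|^2\le\langle\hat b^\dagger\hat b\rangle\le\eta\nu$. Independence of the rounds then gives
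\begin{equation}
\Big\|\frac1{\sqrt K}\sum_ly_lX^{(l)}\Psi_1\Big\|^2\le\E\abs y^2+(K-1)\abs{\langle yX\rangle}^2\le1+K\eta\nu\le1+2\nu .
\end{equation}
The same bound holds for the adjoint. Since $1-\sqrt{1-t}\le t$, both $(A_r-A_r^0)\Psi_1$ and $(A_r-A_r^0)^\dagger\Psi_1$ have norm at most $\varepsilon_1=\sqrt{t(1+2\nu)}+t$.

For $\mathbf r\in\mathbb Z_M^k$, put $A_{\mathbf r}=\bigotimes_jA_{r_j}$, $\lambda_{\mathbf r}=\prod_j\lambda_{r_j}$, and $\lambda_{\mathbf r+1}=\prod_j\lambda_{r_j+1}$. Let $\mathcal D=\{\mathbf r:\lambda_{\mathbf r+1}\le\lambda_{\mathbf r}\}$. The private operator
\begin{equation}
O=\sum_{\mathbf r\in\mathcal D}A_{\mathbf r}+\sum_{\mathbf r\notin\mathcal D}A_{\mathbf r}^\dagger
\end{equation}
satisfies $(O+O^\dagger)/2=f_0$. Replacing every $A_r$ by $A_r^0$ changes each of the $M^k$ terms of $O\Psi$ by at most $(1+\varepsilon_1)^k-1=\varepsilon$. After this replacement, the terms within each sum are orthogonal. Therefore
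\begin{align}
\norm{O\Psi}&\le\Big(\sum_{\mathbf r\in\mathcal D}\lambda_{\mathbf r+1}\Big)^{1/2}+\Big(\sum_{\mathbf r\notin\mathcal D}\lambda_{\mathbf r}\Big)^{1/2}+M^k\varepsilon\nonumber\\
&\le\Big(2\sum_{\mathbf r}\min\{\lambda_{\mathbf r},\lambda_{\mathbf r+1}\}\Big)^{1/2}+M^k\varepsilon
\le\sqrt2\,Q^{k/2}+M^k\varepsilon ,
\end{align}
where the last step uses $\min\{a,b\}\le a^{1-s}b^s$. With Eq.~\eqref{eq:private}, this bounds $\ell(f_0)$.

It remains to bound the clipping error. The variable $T^0=\sum_rA_r^0$ is a standard circular Gaussian, so $\E|T^0|^4=2$. Taking $X=U$ above gives $\norm{T-T^0}_2\le\varepsilon_1$. Hence $\bar f=\Re(T_1^0\cdots T_k^0)$ satisfies $\|f_0-\bar f\|_2\le\varepsilon$ and $\|\bar f^2\|_2\le2^{k/2}$. Finally,
\begin{equation}
\abs{f_0-f_1}=\max\{\abs{f_0}-\Lambda,0\}\le|f_0-\bar f|+\bar f^2/\Lambda .
\end{equation}
This completes the proof of Eq.~\eqref{eq:alice}. \hfill$\square$

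\section{EVALUATION OF THE ADVANTAGE DISTILLATION STEP}\label{app:ad}

Here we prove Lemma~\ref{lem:ad}. Put $\kappa=\E[fg]$ and $z=\kappa_0/(1+\kappa_0)$. After the public sign is applied, each bit is uniform, and the two bits agree with probability $(1+\kappa)/2$. The odds of an error are $(1-\kappa)/(1+\kappa)\le1-2z$.

Let $\sigma_\pm$ be Eve's subnormalized states for the events $s_A=s_B=\pm1$ before the public sign is applied. Let $\rho_\pm$ be her normalized states for the same events afterwards, including the sign. Then $F(\rho_+,\rho_-)=4F(\sigma_+,\sigma_-)/(1+\kappa)$.

The fidelity equals the infimum of the classical fidelity over finite projective measurements \cite{Fuchs}. In infinite dimensions, this follows from the formula $2F(\sigma_+,\sigma_-)=\inf_{X>0}[\Tr(\sigma_+X)+\Tr(\sigma_-X^{-1})]$ \cite{Alberti}, by approximating $X$ with operators of finite spectrum.

For a measurement with outcome $W$, let $a_W=\E[1+fg\,|\,W]$ and $b_W=\E[f+g\,|\,W]$. Given $W$, the two events have probabilities $(a_W\pm b_W)/4$. Since $a_W\ge\frac34$ and $\abs{b_W}\le a_W$,
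\begin{equation}
\E\sqrt{a_W^2-b_W^2}\ge\E\Big[a_W-\frac{b_W^2}{a_W}\Big]\ge1+\kappa-\frac43\ell(f+g)^2 .
\end{equation}
It follows that $F(\rho_+,\rho_-)\ge1-\frac23z$, and so $F(\rho_+,\rho_-)^2\ge1-\frac43z$.

A set of $n$ pairs is accepted with probability at least $2^{-n}$. Given acceptance, $\Pr(Z\ne Z')\le(1-2z)^n$. Take $n$ large enough that this is at most $\frac12$.

Condition further on $Z=Z'$ and on Bob's announcement. Then $Z$ is uniform, and Eve's two states have fidelity $F_n=F(\rho_+,\rho_-)^n$. By the Helstrom and Fuchs--van de Graaf bounds, she guesses $Z$ with probability at most $\frac12(1+\sqrt{1-F_n^2})\le1-F_n^2/4$. Her conditional min-entropy, and hence her conditional von Neumann entropy, is thus at least $F_n^2/4$.

Telling Eve whether $Z=Z'$ can only lower her entropy, so her entropy given acceptance is at least $F_n^2/8$. With $h_2$ the binary entropy, the Devetak--Winter rate per bit pair is at least
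\begin{equation}
c=\frac{2^{-n}}n\left[\frac18\Big(1-\frac43z\Big)^n-h_2\big((1-2z)^n\big)\right]
\end{equation}
whenever the bracket is positive. Because $h_2((1-2z)^n)=O(n(1-2z)^n)$, the bracket is positive for all large $n$, and the choice of $n$ depends only on $\kappa_0$. \hfill$\square$

\end{document}
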